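# A sharp criterion for global boundedness of Keller–Segel systems on weighted networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=(D(u)u_x-S(u)c_x)_x$, $\ \varepsilon c_t=c_{xx}-\alpha c+u$ on an arbitrary finite weighted network, for $\varepsilon,\alpha\ge0$. We prove that all solutions are global and uniformly bounded if and only if $\int_1^\infty sD(s)/S(s)\,ds=\infty$. No monotonicity or growth condition is imposed on $D$ or $S$. Sufficiency follows from an explicit bound that is independent of time, $\varepsilon$ and $\alpha$. For the classical system this bound has the optimal order in the mass. The criterion is new even on an interval, where it shows that there is no critical mass anywhere on the critical line of power-law coefficients. This answers a question of Cao and Fuest.

## 1. Introduction

Let $\Gamma$ be a finite connected metric graph whose $j$-th edge has length $\ell_j>0$ and weight $\kappa_j>0$. Multiple edges are allowed, and loops are removed by inserting a vertex. On each edge consider

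$$u_t=\big(D(u)u_x-S(u)c_x\big)_x,\qquad \varepsilon c_t=c_{xx}-\alpha c+u, \tag{1.1}$$

with $\varepsilon,\alpha\ge0$. At each vertex, $u$ and $c$ are continuous and satisfy the Kirchhoff conditions $\sum_j\kappa_j\partial_ju=\sum_j\kappa_j\partial_jc=0$. Here $\partial_j$ is the derivative into the incident edge $j$. A single edge gives the Neumann problem on an interval. Throughout, we assume only the following.

**(H)** $D:[0,\infty)\to(0,\infty)$ is continuous. $S$ is locally Lipschitz on $[0,\infty)$, with $S(0)=0$ and $S>0$ on $(0,\infty)$.

The classical system has $D=1$ and $S(u)=u$.

### Previous results

*On networks.* For the classical system, Camilli and Corrias [2] obtained global existence when $\varepsilon>0$, without excluding blow-up as $t\to\infty$. They obtained global boundedness when $\varepsilon=0<\alpha$. Egger and Schöbel-Kröhn [8] allowed edge-dependent constant coefficients and proved bounds growing polynomially in time. Shemtaga, Shen and Sukhtaiev [10] proved local well-posedness for $D=1$ and polynomially growing sensitivities. For $D=1$ and $S(u)=\chi u$, with or without logistic damping, they also proved uniform boundedness for each fixed $\varepsilon\ge0$. I know of no large-data boundedness theorem on general networks for nonlinear diffusion or superlinear sensitivity.

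*On an interval.* More is known, chiefly for

$$D(u)=(1+u)^{m-1},\qquad S(u)=u(1+u)^{q-1}. \tag{1.2}$$

Solutions are bounded in the subcritical range $q<m+1$ (Tao and Winkler [11]). For $S(u)=u$, Cieślak and Laurençot identified non-integrability of $D$ as the relevant condition for global existence in the Jäger–Luckhaus variant [5]. They also constructed blow-up in the fully parabolic system with weak diffusion [6].

On the critical line $q=m+1$, the fully parabolic case $m=0$ was settled by Cieślak and Fujie [4] and by Bieganowski, Cieślak, Fujie and Senba [1]. In June 2026, Cao and Fuest [3] asked whether the absence of a critical mass is a general feature of this line. They proved boundedness for all masses in these cases:

- $m\le-1$, for the fully parabolic system;
- $m\le-1$ or $m>0$, for the parabolic–elliptic systems;
- all $m$, for the Jäger–Luckhaus system with monotone data.

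### New results

Multiplying all weights by one constant does not change the problem, so we normalise $\min_j\kappa_j=1$. Integrals, measures $|\cdot|$ and norms $\|\cdot\|_p$ refer to the measure equal to $\kappa_j\,dx$ on edge $j$. Put

$$\ell=\min_j\ell_j,\qquad M=\int u_0,\qquad \bar u=M/|\Gamma|.$$

The mean of $c$ solves a decoupled linear equation and does not affect $u$. We therefore work with the mean-zero part $v$ of $c$:

$$u_t=\big(D(u)u_x-S(u)v_x\big)_x,\qquad \varepsilon v_t=v_{xx}-\alpha v+u-\bar u,\qquad \int v=0. \tag{1.3}$$

For $\varepsilon=\alpha=0$ we take (1.3) as the definition of the problem. This is the Jäger–Luckhaus system.

The data are $0\le u_0\in L^\infty(\Gamma)$ with $M>0$ and, if $\varepsilon>0$, a Lipschitz function $v_0$ of mean zero. This is the regularity assumed in [2]. Solutions are bounded weak solutions, defined in Section 2. Let $A=-\partial_x^2$ be the Kirchhoff Laplacian, and set

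$$P(s)=\int_1^s\frac{\sigma D(\sigma)}{S(\sigma)}\,d\sigma,\qquad K_0=\max\{\|u_0\|_\infty,\ M/\ell\},\qquad L_0=\sup_{s\ge0}\|(e^{-sA}v_0)_x\|_\infty .$$

If $\varepsilon=0$, we put $L_0=0$. Lemma 2 shows that $L_0\le C_\Gamma\|v_{0,x}\|_\infty$.

**Theorem A (upper bound).** *Problem (1.3) has a unique solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $u$ is unbounded. For all $t<T_{\max}$,*

$$P(\|u(t)\|_\infty)\le P(K_0)+32M(12M+L_0). \tag{1.4}$$

The right side does not depend on $t$, $\varepsilon$ or $\alpha$. Given $M$ and $\|u_0\|_\infty$, it depends on the network only through $\ell$ and $L_0$.

For the converse, put $E(u,v)=\int\big(\tfrac12v_x^2+\tfrac\alpha2v^2-uv\big)$.

**Theorem B (lower bound).** *There is $b=b(\Gamma,\alpha)>0$ with the following property. If $u_0\ge1$, the solution is global, and $K=\sup_{t\ge0}\|u(t)\|_\infty<\infty$, then*

$$1+P(K)\ge-b\,E(u_0,v(0)).$$

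We apply this to the data

$$u_0=\lambda\psi,\qquad v_0=(A+\alpha)^{-1}(u_0-\bar u),\qquad\lambda\ge1, \tag{1.5}$$

where $\psi\ge1$ is any fixed bounded nonconstant function.

**Theorem C (the criterion).** *Fix $\Gamma$, $\varepsilon\ge0$, $\alpha\ge0$, and $D,S$ satisfying* (H). *Every solution is global with $\sup_{t\ge0}(\|u(t)\|_\infty+\|v_x(t)\|_\infty)<\infty$ if and only if*

$$\int_1^\infty\frac{sD(s)}{S(s)}\,ds=\infty. \tag{1.6}$$

*If the integral converges, then $u$ is unbounded for the data (1.5) whenever $\lambda$ is sufficiently large.*

**Corollary D.** *The following hold on every network, for all $\varepsilon,\alpha\ge0$.*

1. *For the classical system, $\sup_t\|u(t)\|_\infty\le K_0+32M(12M+L_0)$. Along (1.5), $\sup_t\|u(t)\|_\infty\asymp M^2$ as $\lambda\to\infty$.*
2. *For (1.2), all solutions are global and bounded if and only if $q\le m+1$. If $q=m+1$, then for every $m\in\mathbb R$,*
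$$1+\sup_t\|u(t)\|_\infty\le(1+K_0)\exp\big(32M(12M+L_0)\big).$$
*In that case $\log\sup_t\|u(t)\|_\infty\asymp M^2$ along (1.5) as $\lambda\to\infty$.*
3. *For $S(u)=u$, all solutions are global and bounded if and only if $\int_1^\infty D=\infty$.*

Part 1 sharpens the boundedness results for the classical system in [2, 10]. Part 2 settles the cases left open in [3]. We do not decide whether the unbounded solutions in Theorem C blow up in finite or in infinite time.

### Method

When $\varepsilon>0$, the attempt to bound $\|v_x\|_\infty$ by the mass leads to a logarithmically divergent Duhamel integral. Lemma 3 gives two substitutes that have no logarithmic loss. We use them to show that $u$ can cross a range of values $[\theta,2\theta]$ only if the quantity $\sup_t\int(u-k)_+$ drops by a fixed multiple of $P(2\theta)-P(\theta)$ between $k=\theta/2$ and $k=2\theta$. The total available drop is $M$.

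The truncation arguments are in the tradition of De Giorgi and Stampacchia. The barrier in Lemma 6 is a form of comparison by rearrangement, used for parabolic–elliptic chemotaxis by Díaz and Nagai [7]. Condition (1.6) is the analogue of the Bernstein–Nagumo condition for the equation satisfied by $\int_0^xu$ on an interval. Theorem B follows the strategy of Horstmann and Wang [9] and Winkler [12], which compares the initial energy with the energy of steady states.

## 2. Solutions and estimates for the signal

Let $H^1$ be the space of continuous, edgewise $H^1$ functions on $\Gamma$. The operator $A$ is the self-adjoint operator of the form $\int f_x^2$ on $H^1$, so $\|A^{1/2}f\|_2=\|f_x\|_2$. Its domain consists of the continuous, edgewise $H^2$ functions satisfying the Kirchhoff conditions. Its kernel consists of the constants, and it has a spectral gap $\lambda_1>0$. The inverse $(A+\alpha)^{-1}$ is always taken on mean-zero functions. Put

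$$W_T=L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)\subset C([0,T];L^2).$$

A *solution on $[0,T]$* is a bounded nonnegative $u\in W_T$ with $u(0)=u_0$ such that, for a.e. $t$,

$$\langle u_t,\varphi\rangle+\int\big(D(u)u_x-S(u)v_x\big)\varphi_x=0\qquad\text{for all }\varphi\in H^1, \tag{2.1}$$

where

$$v(t)=e^{-(A+\alpha)t/\varepsilon}v_0+\int_0^{t/\varepsilon}e^{-(A+\alpha)s}\big(u(t-\varepsilon s)-\bar u\big)\,ds. \tag{2.2}$$

For $\varepsilon=0$, omit the first term and read $t/\varepsilon=\infty$. This gives $v=(A+\alpha)^{-1}(u-\bar u)$.

Taking $\varphi=1$ gives $\int u(t)=M$. By standard linear theory, (2.2) is the strong solution of the second equation in (1.3), with $v\in C([0,T];H^1)\cap L^2(0,T;\operatorname{Dom}A)$ and $\varepsilon v\in H^1(0,T;L^2)$. Smooth solutions are solutions in this sense. So are the nonnegative integral solutions of [2], because their flux $uc_x$ is bounded on finite time intervals.

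We use the standard chain rule in $W_T$. If $\Lambda\in C^1(\mathbb R)$ and $\Lambda'$ is Lipschitz and piecewise $C^1$, then $\int\Lambda(u)$ is absolutely continuous in time, and (2.1) gives

$$\frac d{dt}\int\Lambda(u)=-\int\Lambda''(u)\,u_x\big(D(u)u_x-S(u)v_x\big)\quad\text{for a.e. }t. \tag{2.3}$$

Suppose that $f\in H^1$ has a zero, and let $\mu=|\{f\ne0\}|$. Integrate along a simple path starting at a zero. Since $\kappa_j\ge1$ and $f_x=0$ a.e. on $\{f=0\}$, we obtain

$$\|f\|_\infty\le\|f_x\|_1\le\mu^{1/2}\|f_x\|_2,\qquad \|f\|_2\le\mu^{1/2}\|f_x\|_1,\qquad \|f\|_\infty^2\le2\|f\|_2\|f_x\|_2. \tag{2.4}$$

The last inequality is the first one applied to $f^2$.

**Lemma 1.** *For $f\in H^1$ and $s>0$,*

$$\|Ae^{-sA}f\|_\infty\le\min\{s^{-3/4}\|f_x\|_2,\ s^{-5/4}\|f\|_2\}. \tag{2.5}$$

*There is $\omega\in L^1(0,\infty)$, depending only on $\Gamma$ and equal to $s^{-3/4}$ for $s\le\ell^2$, such that for $f\in L^2$,*

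$$\|(e^{-sA}f)_x\|_\infty\le\omega(s)\|f\|_2. \tag{2.6}$$

*Proof.* The spectral theorem gives

$$\|A^\beta e^{-sA}\|_{2\to2}\le\big(\beta/(es)\big)^\beta\le\tfrac12s^{-\beta}\qquad\text{for }\beta=\tfrac12,\ 1,\ \tfrac32.$$

The function $Ae^{-sA}f\in H^1$ has mean zero, so it has a zero. By (2.4),

$$\|Ae^{-sA}f\|_\infty^2\le2\|Ae^{-sA}f\|_2\,\|A^{3/2}e^{-sA}f\|_2.$$

Applying the spectral bounds to $A^{1/2}f$, or to $f$, proves (2.5).

Now let $\phi=e^{-sA}f$ with $s\le\ell^2$. Every point of an edge lies in a subinterval of that edge of length $\sqrt s$. Hence

$$\|\phi_x\|_\infty\le s^{-1/4}\|\phi_x\|_2+s^{1/4}\|\phi_{xx}\|_2\le s^{-3/4}\|f\|_2.$$

For $s>\ell^2$, subtract the mean of $f$ and use the semigroup property. This gives (2.6) with $\omega(s)=\ell^{-3/2}e^{-\lambda_1(s-\ell^2)}$. ∎

In particular, (2.2) implies

$$\|v_x(t)\|_\infty\le L_0+\|\omega\|_{L^1}\sup_{\tau\le t}\|u(\tau)\|_2. \tag{2.7}$$

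**Lemma 2.** $L_0\le C_\Gamma\|v_{0,x}\|_\infty$.

*Proof.* Since $v_0$ has mean zero, $\|v_0\|_\infty\le|\Gamma|\,\|v_{0,x}\|_\infty$. Fix a vertex $p$. On each incident edge $j$, write $v_0=f_j(r)$, where $r$ is arclength from $p$. Extend $f_j$ continuously by a constant for $r>\ell_j$. Let $\bar f$ be the $\kappa$-weighted average of these functions, and set $f_j(-r)=2\bar f(r)-f_j(r)$ for $r>0$. Then $f_j$ is Lipschitz on $\mathbb R$, with $|f_j|\le3\|v_0\|_\infty$ and $|f_j'|\le3\|v_{0,x}\|_\infty$.

On edge $j$, let $z_p(s)$ be the restriction of the heat evolution of $f_j$ on $\mathbb R$. The even part of $f_j$ does not depend on $j$, and $\sum_j\kappa_jf_j$ is even. Thus $z_p(s)$ is continuous at $p$ and satisfies the Kirchhoff condition there.

Choose an edgewise smooth partition of unity $(\chi_p)$ such that $\chi_p$ equals $1$ near $p$, and vanishes near the other vertices and on edges not incident to $p$. Put $z=\sum_p\chi_pz_p$. Then $z(0)=v_0$, $z(s)\in\operatorname{Dom}A$ for $s>0$, and

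$$z_s+Az=h:=-\sum_p(2\chi_{p,x}z_{p,x}+\chi_{p,xx}z_p).$$

Both $z_x$ and $h$ are bounded by $C_\Gamma\|v_{0,x}\|_\infty$, uniformly in $s$. Now apply (2.6) to the identity $e^{-sA}v_0=z(s)-\int_0^se^{-\sigma A}h(s-\sigma)\,d\sigma$. ∎

From now on, set

$$L=12M+L_0.$$

**Lemma 3.** *Let $u\in C([0,t];L^2)$ be nonnegative with mass $M$ at every time, and define $v$ by (2.2). Let $f\in H^1$ have a zero, and put $\mu=|\{f\neq0\}|$.*

(a) *We have $\left|\int f_xv_x(t)\right|\le L\mu^{1/2}\|f_x\|_2$.*

(b) *Suppose that $\theta\ge M/\ell$, that $\mu\le M/\theta$, and that $\|u(\tau)\|_2^2\le4M\theta$ for all $\tau\le t$. Then $\left|\int f_xv_x(t)\right|\le L\|f_x\|_1$.*

*Proof.* We may assume $\mu>0$. By (2.2),

$$\Big|\int f_xv_x(t)\Big|\le L_0\|f_x\|_1+\int_0^{t/\varepsilon}|I(s)|\,ds,$$

where, by self-adjointness,

$$I(s)=\int f_x\big(e^{-sA}u(t-\varepsilon s)\big)_x=\int\big(Ae^{-sA}f\big)\,u(t-\varepsilon s).$$

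(a) The second expression gives $|I(s)|\le M\|Ae^{-sA}f\|_\infty$. Split the integral at $s=\mu^2$ and use (2.5) and (2.4):

$$\int|I|\,ds\le4M\mu^{1/2}\|f_x\|_2+4M\mu^{-1/2}\|f\|_2\le8M\mu^{1/2}\|f_x\|_2.$$

Also $L_0\|f_x\|_1\le L_0\mu^{1/2}\|f_x\|_2$.

(b) Put $r=M/\theta\le\ell$. For $s\le r^2$, use the first expression for $I$ and (2.6). For $s>r^2$, use the second expression and (2.5). Since $\|f\|_2\le r^{1/2}\|f_x\|_1$,

$$\int|I|\,ds\le4r^{1/2}(4M\theta)^{1/2}\|f_x\|_1+4Mr^{-1/2}\|f\|_2\le12M\|f_x\|_1.\qquad∎$$

## 3. The truncated problem

For $N>0$, let $D^N(s)$ and $S^N(s)$ be the values of $D$ and $S$ at $\min\{s_+,N\}$. Then $D^N$ is continuous and bounded, with $D^N\ge d$ for some $d>0$. The function $S^N$ is bounded and Lipschitz.

**Lemma 4.** *For every $T>0$ there is a unique $u^N\in W_T$ with $u^N(0)=u_0$ that satisfies (2.1)–(2.2) with coefficients $D^N,S^N$. It is nonnegative and has mass $M$.*

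*Proof. Existence.* Given $w\in L^2(0,T;L^2)$, let $v[w]$ solve the second equation of (1.3) with source $w$ minus its spatial mean. Testing with $v[w]$ and using Poincaré's inequality gives

$$\int_0^t\|v[w]_x\|_2^2\le C\Big(1+\int_0^t\|w\|_2^2\Big).$$

By J.-L. Lions' theorem for linear parabolic equations, there is a unique $u=\mathcal Tw\in W_T$ with $u(0)=u_0$ and

$$\langle u_t,\varphi\rangle+\int\big(D^N(w)u_x-S^N(w)v[w]_x\big)\varphi_x=0\qquad(\varphi\in H^1).$$

Testing with $u$ gives

$$\|u(t)\|_2^2+d\int_0^t\|u_x\|_2^2\le C_1\Big(1+\int_0^t\|w\|_2^2\Big).$$

Thus $\mathcal T$ preserves the closed convex set $\{w:\|w(t)\|_2^2\le C_1e^{C_1t}\text{ for a.e. }t\}$. The image of this set is bounded in $W_T$, and hence relatively compact in $L^2(0,T;L^2)$ by the Aubin–Lions lemma.

Suppose $w_n\to w$ in $L^2(0,T;L^2)$. Then $v[w_n]_x\to v[w]_x$ in the same space, and the coefficients converge boundedly in measure. Every weak limit of $\mathcal Tw_n$ in $W_T$ therefore equals $\mathcal Tw$. So $\mathcal T$ is continuous, and Schauder's theorem gives a fixed point.

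Testing with $1$ gives conservation of mass. Testing with $\min\{u,0\}$ gives $u\ge0$, because $S^N$ vanishes on $(-\infty,0]$.

*Uniqueness.* For two solutions put $w=u_1-u_2$ and $\zeta=A^{-1}w$. Test the difference of the signal equations with $v_1-v_2$. Since $\int w(v_1-v_2)=\int\zeta_x(v_1-v_2)_x$, we get

$$\int_0^t\|(v_1-v_2)_x\|_2^2\le\int_0^t\|\zeta_x\|_2^2.$$

If $\Phi'=D^N$, then $\int(\Phi(u_1)-\Phi(u_2))_x\zeta_x=\int(\Phi(u_1)-\Phi(u_2))w\ge d\|w\|_2^2$. Moreover $v_{1,x}$ is bounded by (2.7). Testing the difference of the density equations with $\zeta$ therefore gives

$$\frac12\frac d{dt}\|\zeta_x\|_2^2+d\|w\|_2^2\le C\big(\|w\|_2+\|(v_1-v_2)_x\|_2\big)\|\zeta_x\|_2.$$

Young's and Gronwall's inequalities give $\zeta=0$. ∎

A solution of (1.3) bounded by $N$ coincides with $u^N$. In particular, solutions of (1.3) are unique.

## 4. Two level-set lemmas

In this section $u=u^N$ on $[0,T]$. All levels considered are below $N$, so the truncation does not appear in the computations. Put

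$$g(s)=\int_1^s\frac{D(\sigma)}{S(\sigma)}\,d\sigma,\qquad \mu(k,t)=|\{u(t)>k\}|,\qquad Y(k)=\max_{0\le t\le T}\int(u(t)-k)_+ .$$

The function $g$ is strictly increasing on $(0,\infty)$, and $P'(s)=sg'(s)$. For $k\geq0$, the function $Y$ is nonincreasing and $0\le Y\le M$.

We use two observations.

* Whenever $u(t)\in H^1$, we have $\min u(t)\le\bar u\le K_0$. So any function of $u(t)$ that vanishes where $u\le K_0$ has a zero, and (2.4) and Lemma 3 apply to it.
* If $X$ is absolutely continuous, $X(0)\le B$, and $X'\le0$ a.e. on $\{X>B\}$, then $X\le B$.

**Lemma 5.** *Let $K_0\le\theta<k_1<N$ and $a=(g(k_1)-g(\theta))/L$. At least one of the following holds:*

(i) $\mu(k_1,t)\le a$ *for all* $t\in[0,T]$;

(ii) $Y(k_1)\le Y(\theta/2)-\theta a/2$.

*Proof.* Let $\Lambda\in C^1(\mathbb R)$ vanish on $(-\infty,\theta]$ and satisfy

$$\Lambda''=\beta\,\frac D{S^2}\,\mathbf 1_{(\theta,k_1)},$$

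where $\beta>0$ is chosen so that $\int_{\mathbb R}\Lambda''=1$. Then $\Lambda$ is nondecreasing, $\Lambda(k_1)>0$, and

$$(s-k_1)_+\le\Lambda(s)\le(s-\theta)_+.$$

Set

$$X(t)=\int\Lambda(u(t)),\qquad f=g\big(\min\{\max\{u,\theta\},k_1\}\big)-g(\theta).$$

We have $X(0)=0$. By (2.3) and Lemma 3(a), for a.e. $t$,

$$X'=\beta\Big(-\|f_x\|_2^2+\int f_xv_x\Big)\le\beta\|f_x\|_2\Big(L\mu(\theta,t)^{1/2}-\|f_x\|_2\Big). \tag{4.1}$$

Consider such a time at which $X'(t)>0$. There are two cases.

If $\mu(\theta,t)>a$, then

$$X(t)\le\int(u-\theta)_+\le\int(u-\theta/2)_+-\frac\theta2\,\mu(\theta,t)\le Y(\theta/2)-\frac{\theta a}2 .$$

If $\mu(\theta,t)\le a$, then (2.4) and (4.1) give

$$\|f\|_\infty\le\mu(\theta,t)^{1/2}\|f_x\|_2<L\mu(\theta,t)\le g(k_1)-g(\theta).$$

Hence $u(t)<k_1$ everywhere, and so $X(t)\le a\Lambda(k_1)$.

By the second observation,

$$X(t)\le\max\{Y(\theta/2)-\theta a/2,\ a\Lambda(k_1)\}\qquad\text{for all }t\in[0,T].$$

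If the first entry is the maximum, (ii) follows from $\int(u-k_1)_+\le X$. Otherwise (i) follows from $\Lambda(k_1)\mu(k_1,t)\le X(t)$. ∎

**Lemma 6.** *Let $K_0\le\theta\le k_1<k_2\le2\theta$ and $k_2<N$. Suppose that*

$$\mu(k_1,t)<\frac{g(k_2)-g(k_1)}{2L}\qquad\text{for all }t\in[0,T]. \tag{4.2}$$

*Then $u(t)\le k_2$ for all $t\in[0,T]$.*

*Proof.* In Steps 1–3 we assume in addition that

$$\|u(t)\|_2^2\le4M\theta\qquad\text{for all }t\in[0,T]. \tag{4.3}$$

*Step 1: a barrier in the level variable.* For $k\in[k_1,k_2]$ define

$$y(k)=\frac1{2L}\int_k^{k_2}\big(g(k_2)-g(s)\big)\,ds .$$

Then $y\ge0$, $y(k_2)=y'(k_2)=0$ and $y''=D/(2LS)$.

For $0<\delta<N-k_2$, let $D_-(k)=\min_{[k,k+\delta]}D$ and $S_+(k)=\max_{[k,k+\delta]}S$. By uniform continuity, for all sufficiently small $\delta$,

$$\frac{S_+(k)\,D(k)}{2S(k)}\le D_-(k)\qquad\text{for all }k\in[k_1,k_2]. \tag{4.4}$$

Fix such a $\delta$, and a nonnegative $\rho\in C_c^\infty(0,\delta)$ with integral $1$. Let $\Lambda''=\rho$ and $\Lambda=0$ on $(-\infty,0]$. Then $0\le\Lambda'\le1$ and $(s-\delta)_+\le\Lambda(s)\le s_+$. Put

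$$Z(k,t)=\int\Lambda(u(t)-k),\qquad F(t)=\max_{k_1\le k\le k_2}\big(Z(k,t)-y(k)\big).$$

Since $u_0\le k_1$, we have $Z(\cdot,0)=0$ and $F(0)=0$. We claim that $F\le\delta|\Gamma|$.

By (2.3), $Z(k,t)=\int_0^tR(k,\tau)\,d\tau$, where

$$R(k,t)=-\int\rho(u-k)\,u_x\big(D(u)u_x-S(u)v_x\big).$$

The function $R$ is continuous in $k$, measurable in $t$, and bounded by $C(\|u_x\|_2^2+\|v_x\|_2^2)$. Thus $R\in L^1(0,T;C([k_1,k_2]))$, and $F$ is absolutely continuous. By Lebesgue's differentiation theorem for Bochner integrals, for a.e. $t$ we have $\partial_tZ(k,t)=R(k,t)$ simultaneously for all $k$.

Fix such a time $t\in(0,T)$ at which also $u(t)\in H^1$, $F$ is differentiable, and $F(t)>\delta|\Gamma|$. Let $k$ attain the maximum defining $F(t)$. The nonnegative function $\tau\mapsto F(\tau)-Z(k,\tau)+y(k)$ vanishes at $\tau=t$. Therefore $F'(t)=R(k,t)$, and it suffices to show that $R(k,t)\le0$.

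*Step 2: the maximum is interior.* We have $Z(k,t)\ge F(t)>\delta|\Gamma|$, so

$$\max u(t)>k+\delta. \tag{4.5}$$

Hence $Z_k(k,t)=-\int\Lambda'(u-k)<0$. Since $y'(k_2)=0$, this excludes $k=k_2$. By (4.2),

$$Z_k(k_1,t)-y'(k_1)\ge-\mu(k_1,t)+\frac{g(k_2)-g(k_1)}{2L}>0,$$

which excludes $k=k_1$. So $k$ is an interior maximum, and

$$\int\rho(u-k)=Z_{kk}(k,t)\le y''(k)=\frac{D(k)}{2LS(k)}. \tag{4.6}$$

*Step 3: diffusion dominates at this level.* Put

$$Q_1=\int\rho(u-k)|u_x|,\qquad Q_2=\int\rho(u-k)u_x^2.$$

The function $\Lambda'(u-k)$ has a zero, and by (4.5) it attains the value $1$. So $Q_1\ge1$ by (2.4). The Cauchy–Schwarz inequality and (4.6) now give

$$Q_1\le Q_1^2\le\frac{D(k)}{2LS(k)}\,Q_2 .$$

The function $f=\int_0^{u}\rho(s-k)S(s)\,ds$ vanishes where $u\le k$. Thus it has a zero, and $|\{f\ne0\}|\le M/k\le M/\theta$. Also $\|f_x\|_1\le S_+(k)Q_1$. By (4.3), Lemma 3(b) applies. Together with (4.4) it yields

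$$R(k,t)\le-D_-(k)Q_2+LS_+(k)Q_1\le\Big(-D_-(k)+\frac{S_+(k)D(k)}{2S(k)}\Big)Q_2\le0 .$$

This proves the claim. Evaluating at $k_2$, we obtain $\int(u(t)-k_2-\delta)_+\le\delta|\Gamma|$ for all $t$. Letting $\delta\to0$ gives $u\le k_2$.

*Step 4: removal of (4.3).* The function $\|u(t)\|_2^2$ is continuous, and $\|u_0\|_2^2\le M\theta$. Suppose it reaches $4M\theta$ at a first time $T'\le T$. Steps 1–3 on $[0,T']$ give $u(T')\le k_2\le2\theta$. Then $\|u(T')\|_2^2\le2M\theta$, a contradiction. So (4.3) holds automatically. ∎

## 5. Proof of Theorem A

*Existence and continuation.* Uniqueness was proved in Section 3. Let $T_{\max}$ be the supremum of the times $T$ for which a solution exists on $[0,T]$, with $T_{\max}=0$ if there are none.

Suppose that $T_{\max}<\infty$ and that $u\le\theta$ on $[0,T_{\max})$ for some $\theta\ge K_0$. The latter condition is vacuous if $T_{\max}=0$. Take $N=3\theta$. By uniqueness and continuity in $L^2$, we have $u^N\le\theta$ on $[0,T_{\max}]$. Moreover,

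$$|\{u^N(t)>3\theta/2\}|\le4\theta^{-2}\|(u^N(t)-\theta)_+\|_2^2 .$$

The right side is continuous in $t$ and vanishes on $[0,T_{\max}]$. So (4.2) holds on a slightly longer interval, with $k_1=3\theta/2$ and $k_2=2\theta$. Lemma 6 gives $u^N\le2\theta$ there. Thus $u^N$ solves (1.3) beyond $T_{\max}$, a contradiction. Hence $T_{\max}>0$, and $u$ is unbounded if $T_{\max}<\infty$.

*The bound (1.4).* Fix $T<T_{\max}$ and let $K_*=\sup_{t\le T}\|u(t)\|_\infty$. There is nothing to prove if $K_*\le K_0$. Otherwise choose $K_0<K<K_*<N$, so that $u=u^N$ on $[0,T]$. Put $\theta_i=2^iK_0$ for $i\ge-1$.

For each $i\ge0$ with $\theta_i<K$, set

$$k_2=\min\{\theta_{i+1},K\},\qquad\gamma=g(k_2)-g(\theta_i).$$

Define $k_1\in(\theta_i,k_2)$ by $g(k_1)=g(\theta_i)+\gamma/4$. Apply Lemma 5 with $\theta=\theta_i$, so that $a=\gamma/(4L)$. We have

$$a<\frac{3\gamma}{8L}=\frac{g(k_2)-g(k_1)}{2L}.$$

If alternative (i) held, Lemma 6 would give $u\le k_2\le K<K_*$, which is false. Therefore (ii) holds, and

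$$\frac{\theta_i\gamma}{8L}\le Y(\theta_{i-1})-Y(k_1)\le Y(\theta_{i-1})-Y(\theta_{i+1}).$$

Since $P'(s)=sg'(s)$, it follows that

$$P(\min\{\theta_{i+1},K\})-P(\theta_i)\le2\theta_i\gamma\le16L\big(Y(\theta_{i-1})-Y(\theta_{i+1})\big).$$

Sum over $i$. Both sides telescope, and we get

$$P(K)-P(K_0)\le16L\big(Y(\theta_{-1})+Y(\theta_0)\big)\le32LM.$$

Letting $K\uparrow K_*$ proves (1.4). ∎

## 6. Proof of Theorem B

Let the solution be global, with $u_0\ge1$ and $u\le K$. Then $K\ge1$ and $P(K)\ge0$. By (2.7), $v_x$ and $v$ are uniformly bounded. Write

$$J=D(u)u_x-S(u)v_x,\qquad E(t)=E(u(t),v(t)).$$

Terms containing $v_t$ are omitted when $\varepsilon=0$.

*Step 1: an energy inequality.* The signal equation gives

$$E'=-\langle u_t,v\rangle-\varepsilon\|v_t\|_2^2=\int Jv_x-\varepsilon\|v_t\|_2^2 .$$

For $\varepsilon>0$, this follows by testing it with $v_t$ and differentiating $\int uv$. For $\varepsilon=0$, differentiate $E=-\frac12\int(u-\bar u)(A+\alpha)^{-1}(u-\bar u)$.

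For $\eta>0$, define $G_\eta$ on $[0,K]$ by

$$G_\eta''=\frac D{S+\eta},\qquad G_\eta'(K)=0,\qquad G_\eta(1)=0.$$

This function is nonincreasing. Hence $G_\eta(u_0)\le0$, and

$$G_\eta\ge G_\eta(K)=-\int_1^K(s-1)G_\eta''(s)\,ds\ge-P(K).$$

By (2.3) and Young's inequality,

$$\frac d{dt}\Big(E+\int G_\eta(u)\Big)+\varepsilon\|v_t\|_2^2=-\int\frac{J(J-\eta v_x)}{S(u)+\eta}\le-\frac{\|J\|_2^2}{2(S^*+\eta)}+\frac\eta2\|v_x\|_2^2,$$

where $S^*=\max_{[0,K]}S$. Integrate over $[0,t]$ and let $\eta\to0$:

$$E(t)+\int_0^t\Big(\frac{\|J\|_2^2}{2S^*}+\varepsilon\|v_t\|_2^2\Big)\le E(0)+|\Gamma|P(K). \tag{6.1}$$

*Step 2: a steady state.* Since $E(t)$ is bounded, (6.1) provides times $t_n\to\infty$ such that $J(t_n)\to0$ and $\varepsilon v_t(t_n)\to0$ in $L^2$. We choose them so that $u(t_n)\in H^1$ and the signal equation holds at $t_n$.

The identity $D(u)u_x=J+S(u)v_x$ shows that $u(t_n)$ is bounded in $H^1$. Along a subsequence, $u(t_n)\to U$ uniformly and weakly in $H^1$. Then $v(t_n)\to V=(A+\alpha)^{-1}(U-\bar u)$ in $\operatorname{Dom}A$. The limit satisfies

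$$0\le U\le K,\qquad D(U)U_x=S(U)V_x,\qquad -V_{xx}+\alpha V=U-\bar u .$$

In particular, $V$ is $C^2$ and $U$ is $C^1$ on each closed edge. Testing the last equation with $V$ and using (6.1), we find

$$-\frac12\int(V_x^2+\alpha V^2)=E(U,V)\le E(0)+|\Gamma|P(K). \tag{6.2}$$

We also have $W:=\bar u+\alpha V\ge0$. This is clear if $\alpha=0$. Otherwise test $(A+\alpha)W=\alpha U$ with $\min\{W,0\}$. Hence

$$V_{xx}\ge-U. \tag{6.3}$$

*Step 3: a bound for $V_x$.* Put $h=\max_j\ell_j+\sqrt{2P(K)}$. Let $[x_0,x_1]$ be a segment of an edge on which $V_x\ge0$ for the chosen orientation. We claim that

$$V_x(x_0)\le V_x(x_1)+h. \tag{6.4}$$

On this segment $U$ is nondecreasing. Split it into an initial part where $U\le1$ and a final part where $U\ge1$. Either part may be absent. On the initial part, (6.3) shows that $V_x$ decreases by at most $\max_j\ell_j$. On the final part, $0\le P(U)\le P(K)$ and

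$$\big(\tfrac12V_x^2+P(U)\big)_x=V_x(V_{xx}+U)\ge0.$$

So $V_x$ decreases there by at most $\sqrt{2P(K)}$. This proves (6.4).

Let $\kappa=\sum_j\kappa_j$, and let $\nu$ be the number of vertices. Start at an interior point of an edge where $V_x\ne0$, and move in the direction in which $V$ increases. Stop as soon as the slope vanishes. If a vertex is reached with slope $\sigma>0$, the Kirchhoff condition provides an edge leaving it with slope at least $\sigma/\kappa$. Continue along that edge.

Along this path $V$ strictly increases, so no vertex is visited twice. The path therefore ends with slope zero after at most $\nu+1$ segments. Applying (6.4) backwards along the path gives

$$\|V_x\|_\infty\le(1+\kappa+\dots+\kappa^\nu)\,h .$$

Since $V$ has mean zero, $\int(V_x^2+\alpha V^2)\le C(\Gamma,\alpha)(1+P(K))$. Inserting this into (6.2) proves Theorem B. ∎

## 7. Proofs of Theorem C and Corollary D

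Suppose (1.6) holds. Then $P(s)\to\infty$ as $s\to\infty$, so (1.4) bounds $u$ uniformly on $[0,T_{\max})$. Hence $T_{\max}=\infty$, and (2.7) bounds $v_x$ uniformly.

For the data (1.5), we have $v_0\in\operatorname{Dom}A$, so $v_0$ is Lipschitz. Also $v(0)=v_0$ for every $\varepsilon\ge0$. Moreover,

$$E(u_0,v_0)=-\frac12\int(v_{0,x}^2+\alpha v_0^2)=-\lambda^2E_\psi,$$

where $E_\psi>0$ because $\psi$ is nonconstant. If $u$ is bounded, then it is global by Theorem A, and Theorem B gives

$$P\Big(\sup_t\|u(t)\|_\infty\Big)\ge bE_\psi\lambda^2-1. \tag{7.1}$$

If the integral in (1.6) converges, (7.1) is impossible for large $\lambda$. This proves Theorem C.

For Corollary D, we compute $P$ in each case.

* For the classical system, $P(s)=s-1$.
* For (1.2), $P'(s)=(1+s)^{m-q}$. So (1.6) holds exactly when $q\le m+1$, and $P(s)=\log\frac{1+s}2$ when $q=m+1$.
* For $S(u)=u$, $P'=D$.

The criteria and the upper bounds now follow from Theorem C and (1.4). Along (1.5), the quantities $M$, $K_0$ and $L_0$ are constant multiples of $\lambda$. So (1.4) and (7.1) give the stated two-sided estimates, with constants independent of $\varepsilon$. ∎

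**Remark.** Cao and Fuest allow data in $W^{1,r}(0,1)$ for some $r>1$. Their maximal solutions are smooth on $[0,1]\times(0,T_{\max})$, and are unbounded if $T_{\max}<\infty$ [3, Proposition 1.1]. Restarted at any positive time, they are solutions in our sense. Corollary D(2) therefore shows that they are global and bounded for every $m\in\mathbb R$ and every mass, in each of the three systems studied there.
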